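\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}

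\begin{document}

\title{\bf Growth of Sobolev norms for Schr\"odinger equations with sublinear
dispersion and arbitrary forcing frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the equation $\pa_t u=\ii\cV(\omega t)u$, where $\cV(\vphi)$,
$\vphi\in\T^\nu$, is a symmetric pseudo-differential operator of order $0<M<1$.
On the circle, with leading part $V(\vphi,x)|D|^M$ and $V>0$, Montalto showed that
Sobolev norms grow more slowly than any power of $t$ if $\omega$ is Diophantine.
We prove this for \emph{every} $\omega\in\R^\nu$, with constants independent of
$\omega$, and we obtain a similar result on Zoll manifolds. On an arbitrary closed
manifold we prove the bound when the time average of $\cV$ is elliptic and $\omega$
is Diophantine modulo its exact resonances. On $\T^d$, $d\ge2$, this condition on
$\omega$ is also necessary: whenever it fails, the largest growth exponent
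$s/(1-M)$ is attained. The upper bounds come from normal forms in windows of Fourier
modes where each relevant harmonic of the forcing is either fast or adiabatic.

\tableofcontents

\section{Introduction and main results}

We study the linear Schr\"odinger equation
\begin{equation}\label{eq}
\pa_t u=\ii\,\cV(\omega t)u\,,\qquad x\in X\,,
\end{equation}
on a closed Riemannian manifold $X$. Here $\omega\in\R^\nu$, and $\cV(\vphi)$,
$\vphi\in\T^\nu:=(\R/2\pi\Z)^\nu$, is a symmetric pseudo-differential operator of
order $0<M<1$. The basic example is
\begin{equation}\label{model}
X=\T\,,\qquad \cV(\vphi)=V(\vphi,x)|D|^M+\cW(\vphi)\,,
\end{equation}
with $V>0$ and $\cW$ of lower order. An energy estimate bounds the propagator
$\cU(t,t_0)$ in $H^s$ by $C\langle t-t_0\rangle^{s/(1-M)}$. Our aim is to determine
for which $\omega$ this can be improved to
\begin{equation}\label{growth}
\|\cU(t,t_0)u_0\|_{H^s}\le C(s,\eta)\langle t-t_0\rangle^\eta\|u_0\|_{H^s}\,,
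\qquad \forall\, s\ge0,\ \eta>0,\ t,t_0\in\R\,.
\end{equation}

For superlinear dispersion, bounds of this kind hold for general smooth time
dependence. They were proved for $-\Delta+V(t,x)$ on $\T^d$ by Bourgain \cite{Bo2}
and on Zoll manifolds by Delort \cite{De}, and for unbounded perturbations in
\cite{MR,BGMR,Mo1,BLM}. See \cite{WX} for recent quantitative versions. For linear
dispersion, \eqref{growth} is proved in \cite{BGMR} and \cite[Theorem 1.4]{Mo} for
quasi-periodic forcing under non-resonance conditions. In that case resonances can
produce polynomial or exponential growth \cite{Ma,RR}.

For $M<1$ the spectral gaps shrink and less is known. Duclos, Lev and
\v S\v tov\'\i\v cek \cite{DLS} obtained power bounds with a small exponent for
Howland's model \cite{Ho}, in which $|D|^M$ is perturbed on the circle by a small
time periodic potential. The result closest to ours is due to Montalto
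\cite[Theorem 1.3]{Mo}. It gives \eqref{growth} for \eqref{model} provided that
$|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}$ for all $\ell\in\Z^\nu\setminus\{0\}$.
We know of no later work that removes this condition, or that proves \eqref{growth}
for $M<1$ on general manifolds. We do both, and we show that the two improvements
cannot be made simultaneously.

We fix some notation. Let $\Psi^m$ be the Fr\'echet space of scalar
pseudo-differential operators on $X$ with symbols in $S^m=S^m_{1,0}$, and let
$OPS^m:=C^\infty(\T^\nu,\Psi^m)$. On tori these classes agree with those defined
through Fourier series. We write $\|\cdot\|_s$ for the norm of $H^s(X)$, $\cB(Y,Y')$
for the space of bounded operators, and $\pa_\omega:=\omega\cdot\pa_\vphi$. The time
average of a function or operator $A(\vphi)=\sum_\ell A_\ell e^{\ii\ell\cdot\vphi}$ is
$$
A^\omega(\vphi):=\lim_{T\to\infty}\frac1T\int_0^TA(\vphi+\omega t)\,dt
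=\sum_{\omega\cdot\ell=0}A_\ell e^{\ii\ell\cdot\vphi}\,.
$$
If $\cT(\vphi)$ is unitary, the substitution $u=\cT(\omega t)v$ turns \eqref{eq} into
an equation of the same form, with $\cV$ replaced by the symmetric operator
\begin{equation}\label{push}
\cT_*\cV:=\cT^{-1}\cV\cT+\ii\,\cT^{-1}\pa_\omega\cT\,.
\end{equation}
We use the following hypotheses, in which $V$ is smooth and real, and
$\cW\in OPS^{M-\mathfrak e}$ for some $\mathfrak e>0$.
\begin{description}
\item[(H1)] $\cV\in OPS^M$ is symmetric and $0<M<1$.
\item[(H2)$_{\T}$] $X=\T$ and $\cV=V(\vphi,x)|D|^M+\cW(\vphi)$.
\item[(H2)$_{\rm Z}$] $X$ is a Zoll manifold, that is, all its geodesics are closed
with least period $2\pi$, and $\cV=V(\vphi)(-\Delta)^{M/2}+\cW(\vphi)$.
\end{description}

\begin{theorem}[\bf Growth of Sobolev norms, all frequencies]\label{thm1}
Assume {\bf (H1)} and either {\bf (H2)}$_{\T}$ or {\bf (H2)}$_{\rm Z}$.

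\noindent$(i)$ If $V>0$, then \eqref{growth} holds for every $\omega\in\R^\nu$, and
$C(s,\eta)$ can be chosen independent of $\omega$.

\noindent$(ii)$ For a given $\omega\in\R^\nu$, the bound \eqref{growth} holds as soon
as $V^\omega>0$.
\end{theorem}

On general manifolds the relevant condition is the following one, which allows exact
resonances: there are $\gamma,\tau>0$ such that
\begin{equation}\label{dioph}
|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}\qquad\text{for all }\ell\in\Z^\nu
\text{ with }\omega\cdot\ell\ne0\,.
\end{equation}

\begin{theorem}[\bf Growth of Sobolev norms, all manifolds]\label{thm2}
Let $X$ be any closed manifold. Assume {\bf (H1)} and \eqref{dioph}, and suppose that
$\cV^\omega(0)$ is elliptic of order $M$. Then \eqref{growth} holds.
\end{theorem}

\begin{theorem}[\bf Necessity of \eqref{dioph} in higher dimension]\label{thm3}
Let $X=\T^d$, $d\ge2$, $0<M<1$, and let $\omega$ violate \eqref{dioph}. There is a
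positive elliptic Fourier multiplier $h(D)$ of order $M$ with the following property.
Every neighbourhood of $0$ in $OPS^M$ contains a symmetric $\cW$ such that the
propagator of $\cV=h(D)+\cW$ satisfies
$$
\limsup_{t\to+\infty}\frac{\log\|\cU(t,0)\|_{\cB(H^s)}}{\log t}=\frac{s}{1-M}\,,
\qquad\forall s>0\,.
$$
\end{theorem}

For small $\cW$ the operator $\cV^\omega(0)$ is elliptic. So on $\T^d$, $d\ge2$, the
conclusion of Theorem \ref{thm2} holds for all admissible $\cV$ if and only if
\eqref{dioph} holds. The next statement shows that in Theorem \ref{thm1} the rate
cannot be improved and quasi-periodicity cannot be dropped.

\begin{proposition}\label{sharp}
Let $X=\T$ and $0<M<1$.

\noindent$(i)$ Let $\omega\ne0$, and let $F\ge1$ satisfy $F(t)=O(t^\eta)$ as
$t\to+\infty$ for every $\eta>0$. There is a symmetric $\cW\in OPS^0$ such that, for
$\cV=|D|^M+\cW$ and all $s>0$,
$\limsup_{t\to+\infty}\|\cU(t,0)\|_{\cB(H^s)}/F(t)=\infty$.

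\noindent$(ii)$ There is $S\in C^\infty(\T,\R)$ such that the propagator of
$\pa_tu=\ii(|D|^M+S(x+t^M))u$ satisfies
$\sup_{t\ge t_0\ge1}\langle t-t_0\rangle^{-\eta}\|\cU(t,t_0)\|_{\cB(H^s)}=\infty$
whenever $0<\eta<s$.
\end{proposition}

\begin{remark}\rm
We treat only $M<1$, so the case $M=1$ of \cite{Mo} is not improved here. The symbol
$h$ of Theorem \ref{thm3} has level sets with a flat piece. We do not know whether
\eqref{dioph} is needed for lower order perturbations of $|D|^M$ on $\T^d$, $d\ge2$.
\end{remark}

Theorems \ref{thm1} and \ref{thm2} follow from a normal form theorem. It depends on a
scale $\Lambda$, and it decouples the Fourier modes below a suitable level $\lambda$
from those above it.

\begin{theorem}[\bf Normal-form theorem]\label{thmNF}
Make the assumptions of Theorem \ref{thm1} or of Theorem \ref{thm2}. Let $N>0$,
$\delta\in(0,1)$ and $\sigma:=\delta/(4\nu+4)$. For every $\Lambda\ge\Lambda_0$ there
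are a number $\lambda\in[\Lambda^{1+2\sigma},\Lambda^{1+\delta-2\sigma}]$, unitary
operators $\cT(\vphi)$ and an orthogonal projector $P$ on $L^2(X)$ such that, for all
$s\in M\N$, $\vphi\in\T^\nu$ and $t\in\R$,
\begin{gather}
\|\cT(\vphi)^{\pm1}\|_{\cB(H^s)}\le C_s\,,\quad
\|P\|_{\cB(H^s,L^2)}\le C_s\lambda^{-s}\,,\quad
\|1-P\|_{\cB(L^2,H^s)}\le C_s\lambda^{s}\,,\label{NF1}\\
\|P\,(\cT_*\cV)(\omega t)\,(1-P)\|_{\cB(L^2)}\le C\Lambda^{-N}\,.\label{NF2}
\end{gather}
The maps $\vphi\mapsto\cT(\vphi)^{\pm1}$ are smooth with values in the operators on
$C^\infty(X)$. The constants $\Lambda_0,C_s,C$ do not depend on $\Lambda$. In the
case of Theorem \ref{thm1}-$(i)$ they do not depend on $\omega$ either.
\end{theorem}

\subsection{Ideas of the proof}

In \cite{Mo} the equation is reduced to constant coefficients at all high Fourier
modes at once, which requires inverting $\pa_\omega$. We replace this reduction by a
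sequence of barriers.

\begin{enumerate}
\item{\it Choice of a window.} At $|\xi|\simeq\lambda$ the classical motion has
frequency about $\lambda^{M-1}$. A harmonic $e^{\ii\ell\cdot\vphi}$ with
$|\omega\cdot\ell|\gg\lambda^{M-1}$ is fast and can be averaged out. One with
$|\omega\cdot\ell|\ll\lambda^{M-1}$ is slow and acts adiabatically. By smoothness
only $|\ell|\le\Lambda^\kappa$ matters, with $\kappa$ small. The span of the slow
$\ell$ shrinks as $\lambda$ grows, and it can shrink at most $\nu$ times. Hence
$[\Lambda,\Lambda^{1+\delta}]$ contains a window of scales in which every relevant
harmonic is fast or slow, with a polynomial margin.

\item{\it Normal form in the window.} Fast harmonics are removed by inverting
$\pa_\omega$. Slow ones are never divided by $\omega\cdot\ell$. In Theorem \ref{thm1}
they are averaged along the periodic geodesic flow. In Theorem \ref{thm2} they are
constant in time, so no reduction in $x$ is needed.

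\item{\it Conclusion.} Mass needs a time longer than any power of $\Lambda$ to cross
the window. Up to time $t$, the modes above $t^{1/(1-M)}$ are controlled by the
energy estimate, and each lower mode $\Lambda$ stays essentially below
$\Lambda^{1+\delta}$.
\end{enumerate}

Several ingredients come from earlier work. The straightening of the leading
coefficient by a diffeomorphism is taken from \cite{Mo1,Mo}. The Lie series in a
graded algebra and the average along a periodic quantum flow are taken from
\cite{BGMR}. The removal of fast harmonics is in the spirit of \cite{Ho,DLS,Mo}, and
the use of a time independent effective Hamiltonian in Theorem \ref{thm2} parallels
the theory of prethermalization \cite{ADHH}. Nested resonance lattices are a standard
tool in Nekhoroshev theory, where Diophantine and slow time dependence have been
treated separately \cite{Bou1,Bou2}. Theorem \ref{thm3} is a form of Fermi
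acceleration, compare \cite{GT}. Proposition \ref{sharp}-$(i)$ uses sparse
resonances, as does the example in \cite{Bo1}, and item $(ii)$ is an instance of
autoresonance. The new point is the choice of the window, in which the fast and the
adiabatic reductions can be run together uniformly in $\omega$.

Section \ref{sec2} contains the operator calculus. Theorem \ref{thmNF} is proved in
Section \ref{sec3}, Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec4}, and the
lower bounds in Section \ref{sec5}. The existence of windows is proved in the
Appendix.

\section{Pseudo-differential operators and their flows}\label{sec2}

Fix a self-adjoint operator $K\ge1$ with $K-\sqrt{-\Delta}\in\Psi^0$, and normalize
$\|u\|_s=\|K^su\|_0$. On $\T$ we take $K=1+|D|$. On a Zoll manifold $K$ can be chosen
with spectrum contained in $\{1,2,\dots\}$, by a theorem of Colin de Verdi\`ere
\cite{CdV}. Thus $e^{2\pi\ii K}=1$ in the setting of Theorem \ref{thm1}. In Theorem
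\ref{thm2} we take $K=(1-\Delta)^{1/2}$. The spectral projectors of $K$ are denoted
by $\Pi_{\le a}$ and $\Pi_{>a}$.

We use the following standard facts, see \cite[\S18.1]{Hor} and
\cite[Chapters VIII and XII]{Ta}.
\begin{description}
\item[(P1)] The adjoint, the product $\Psi^m\times\Psi^{m'}\to\Psi^{m+m'}$, the
commutator $\Psi^m\times\Psi^{m'}\to\Psi^{m+m'-1}$ and the inclusion
$\Psi^m\subset\cB(H^{s+m},H^s)$ are continuous. The commutator has symbol
$-\ii\{a,b\}$ modulo $S^{m+m'-2}$.
\item[(P2)] The map $f\mapsto f(K)$ is continuous from $S^m(\R)$ to $\Psi^m$, and
$f(K)$ has symbol $f(|\xi|)$ modulo $S^{m-1}$. With (P1), this shows that
\begin{equation}\label{chain}
A\mapsto[K^M,A]-MK^{M-1}[K,A]\quad\text{is continuous from }\Psi^m\text{ to }
\Psi^{m+M-2}\,.
\end{equation}
\item[(P3)] (Egorov's theorem.) The map
$(\theta,A)\mapsto e^{\ii\theta K}Ae^{-\ii\theta K}$ is continuous from
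$[0,2\pi]\times\Psi^m$ to $\Psi^m$.
\item[(P4)] Let $\psi$ be an increasing diffeomorphism of $\T$ and
$\Phi v:=\psi_x^{1/2}\,v\circ\psi$. Then $\Phi$ is unitary on $L^2$ and bounded on
every $H^s$. If $A\in\Psi^m$ has symbol $a$, then $\Phi^{-1}A\Phi\in\Psi^m$ has symbol
$a(x,\psi_x(x)\xi)|_{x=\psi^{-1}(y)}$ modulo $S^{m-1}$. All bounds, including those
on derivatives in $\vphi$, are uniform when $A$ and $\psi^{\pm1}$ depend smoothly on
$\vphi$ and range over bounded sets.
\end{description}

\subsection{Well posedness and a priori bounds}

The next lemma is known, see \cite{MR}. We recall the estimates because we need their
uniformity.

\begin{lemma}\label{flow}
Let $0\le m<1$, and let $A(t)\in\Psi^m$ be symmetric, continuous and bounded in $t$.
The equation $\pa_tu=\ii A(t)u$ is globally well posed in every $H^s$ and preserves
the $L^2$ norm. Moreover
\begin{align}
\|u(t)\|_s&\le e^{C_s|t-t_0|}\|u(t_0)\|_s\,,&&s\in\R\,,\label{exp}\\
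\|u(t)\|_s&\le C_s\big(\|u(t_0)\|_s+|t-t_0|^{s/(1-m)}\|u(t_0)\|_0\big)\,,&&s\ge1\,,
\label{poly}
\end{align}
where $C_s$ depends only on $s$, $m$ and bounds for finitely many seminorms of $A$.
\end{lemma}

\begin{proof}
Well posedness is classical \cite[Chapter IV]{Ta}. For smooth solutions, (P1) gives
$$
\Big|\frac d{dt}\|u\|_s^2\Big|=\big|\langle[K^{2s},A]u,u\rangle\big|
\le C\|u\|_{s-(1-m)/2}^2\,.
$$
This implies \eqref{exp}. If $s\ge1$ and $a:=(1-m)/s$, the right hand side is at most
$C\|u\|_s^{2-a}\|u\|_0^a$. Hence $|\frac d{dt}\|u\|_s^a|\le C\|u\|_0^a$, and
\eqref{poly} follows.
\end{proof}

\subsection{Operators localized in a window}

Let $\delta,\sigma$ be as in Theorem \ref{thmNF}. Fix $\kappa>0$ such that
\begin{equation}\label{kappa}
(\nu+1)\kappa\le\sigma(1-M)\,.
\end{equation}
We also require $\kappa\le\mathfrak e$ in the setting of Theorem \ref{thm1}, and
$\kappa(\tau+1)<1-M$ in that of Theorem \ref{thm2}.

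\begin{definition}\label{window}
A \emph{window} for $(\omega,\Lambda)$ consists of a number
$\lambda\in[\Lambda^{1+2\sigma},\Lambda^{1+\delta-2\sigma}]$ and a subgroup
$\Gamma\subseteq\Z^\nu$ such that, with $\lambda_\pm:=\lambda\Lambda^{\pm\sigma}$,
\begin{align}
|\omega\cdot\ell|&\le\nu\lambda_+^{M-1-\kappa}|\ell|&&\text{if }\ell\in\Gamma\,,
\label{slow}\\
|\omega\cdot\ell|&\ge\lambda_-^{M-1+\kappa}&&\text{if }\ell\notin\Gamma,\
|\ell|\le\Lambda^\kappa\,.\label{fast}
\end{align}
\end{definition}

Note that $\Lambda\le\lambda_-\le\lambda_+\le\Lambda^2$. By Proposition \ref{exist}, a
window exists for every $\omega$ and every $\Lambda\ge1$, and for Theorem \ref{thm1}
we fix one. For Theorem \ref{thm2} we take $\lambda=\Lambda^{1+2\sigma}$ and
$\Gamma=\{\ell:\omega\cdot\ell=0\}$. This is a window for large $\Lambda$, because
then $\gamma\Lambda^{-\kappa\tau}\ge\Lambda^{M-1+\kappa}$.

Until the end of Section \ref{sec3}, all objects are families indexed by $\Lambda$,
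and also by $\omega$ in the case of Theorem \ref{thm1}-$(i)$. The word \emph{bounded}
and all constants are understood uniformly in these indices.

For $A=\sum A_\ell e^{\ii\ell\cdot\vphi}$ set
$$
A_\Gamma:=\sum_{\ell\in\Gamma}A_\ell e^{\ii\ell\cdot\vphi}\,,\qquad
A_{\rm f}:=\sum_{\ell\notin\Gamma,\ |\ell|\le\Lambda^\kappa}
A_\ell e^{\ii\ell\cdot\vphi}\,.
$$
We call $A$ \emph{slow} if $A=A_\Gamma$. Observe that $A_\Gamma$ is the average of
the translates $A(\cdot+\theta)$ over the compact group
$\Gamma^\perp:=\{\theta\in\T^\nu:e^{\ii\ell\cdot\theta}=1\ \forall\ell\in\Gamma\}$.
So $A$ is slow exactly when it is invariant under $\Gamma^\perp$, and any operation
performed at fixed $\vphi$ preserves slowness. If $A$ is symmetric, then so are
$A_\Gamma$, $A_{\rm f}$ and $\pa_\omega^{-1}A_{\rm f}$, the last being defined by
dividing $A_\ell$ by $\ii\omega\cdot\ell$.

\begin{definition}[\bf The class $\cA^m$]
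Let $w(r):=\min\{\lambda_-^r,\lambda_+^r\}$. A family $A$ belongs to $\cA^m$ if
$w(r)A$ is bounded in $OPS^{m+r}$ for every $r\in\R$.
\end{definition}

The classes $\cA^m$ increase with $m$. A linear map that is continuous from $\Psi^m$
to $\Psi^{m+a}$ for all $m$ sends $\cA^m$ to $\cA^{m+a}$. This applies to
\eqref{chain} and to (P3).

Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and
$\vartheta=0$ on $[2,\infty)$, and put
$$
\chi_<:=\vartheta(K/\lambda_-)\,,\qquad\chi_>:=1-\vartheta(K/\lambda_+)\,,\qquad
\chi:=1-\chi_<-\chi_>\,.
$$

\begin{lemma}\label{calc}
Let $A\in\cA^m$.

\noindent$(i)$ If $B$ is bounded in $OPS^{m'}$, then $AB,BA\in\cA^{m+m'}$ and
$[A,B]\in\cA^{m+m'-1}$. Moreover $\chi\in\cA^0$.

\noindent$(ii)$ For $a\ge0$ one has $\lambda_-^aA\in\cA^{m+a}$ and
$\lambda_+^{-a}A\in\cA^{m-a}$. If $m\le-N\le0$, then
$\|A\|_{\cB(L^2)}\le C\Lambda^{-N}$.

\noindent$(iii)$ $A_\Gamma,A_{\rm f}\in\cA^m$, and
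$$
A-A_\Gamma-A_{\rm f}\in\cA^{m-1}\,,\qquad
\pa_\omega A_\Gamma\in\cA^{m+M-1-\kappa}\,,\qquad
\pa_\omega^{-1}A_{\rm f}\in\cA^{m+1-M-\kappa}\,.
$$
\end{lemma}

\begin{proof}
$(i)$ The first claim follows from (P1). The function of $K$ defining $\chi$ is
bounded in $S^0(\R)$ and supported in $[\lambda_-,2\lambda_+]$. Its product with
$w(r)$ is therefore bounded in $S^r(\R)$, and (P2) applies.

$(ii)$ Since $w(a)w(r)\le w(a+r)$, we have $w(a)\cA^m\subseteq\cA^{m+a}$ for all real
$a$. In particular, if $m\le-N$, then $\lambda_-^NA$ is bounded in $OPS^0$.

$(iii)$ Every seminorm of $w(r)A_\ell$ in $\Psi^{m+r}$ decays faster than any power
of $|\ell|$, uniformly. Hence $\cA^m$ is preserved when $A_\ell$ is multiplied by
numbers of modulus at most $C\langle\ell\rangle^p$. By \eqref{slow} and \eqref{fast},
this shows that
$$
A_\Gamma\,,\quad A_{\rm f}\,,\quad\Lambda^2(A-A_\Gamma-A_{\rm f})\,,\quad
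\lambda_+^{1-M+\kappa}\pa_\omega A_\Gamma\,,\quad
\lambda_-^{M-1+\kappa}\pa_\omega^{-1}A_{\rm f}
$$
all belong to $\cA^m$. For the third one we use that $\Lambda^2\le|\ell|^{2/\kappa}$
on its Fourier support. Now apply $(ii)$, recalling that $\lambda_+\le\Lambda^2$ and
$1-M-\kappa>0$.
\end{proof}

\begin{lemma}\label{lie}
Let $G\in\cA^{1-\kappa}$ be symmetric. Then $e^{\pm\ii G}$ is bounded on every $H^s$.
Let $A$ be symmetric and bounded in $OPS^M$, and suppose that
$F:=\ii[A,G]-\pa_\omega G\in\cA^m$. Then, for every $N>0$,
$$
(e^{\ii G})_*A=A+F+R+\cE\,,\qquad R\in\cA^{m-\kappa}\,,\qquad
\|\cE\|_{\cB(L^2)}\le C\Lambda^{-N}\,,
$$
with $R$ and $\cE$ symmetric.
\end{lemma}

\begin{proof}
The first claim is \eqref{exp}. Each member of the family $G$ is a smoothing
operator, so $e^{\ii G}$ is smooth in $\vphi$, and \eqref{push} gives
$$
(e^{\ii G})_*A=A+\int_0^1e^{-\ii\theta G}Fe^{\ii\theta G}\,d\theta\,.
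$$
Let $LB:=\ii[B,G]$. Then $L^jF\in\cA^{m-j\kappa}$ is symmetric. By Taylor's formula
in $\theta$, the integral equals $\sum_{j=0}^{J-1}L^jF/(j+1)!+\cE$. Since
$e^{\ii\theta G}$ is unitary, $\|\cE\|_{\cB(L^2)}\le\|L^JF\|_{\cB(L^2)}$. Choose
$J\ge1$ with $m-J\kappa\le-N$ and use Lemma \ref{calc}-$(ii)$.
\end{proof}

\section{Regularization of the vector field in a window}\label{sec3}

\subsection{Reduction of the highest order}

\begin{proposition}\label{top}
For $\Lambda\ge\Lambda_0$ there are unitary operators $\Phi(\vphi)$, with
$\Phi^{\pm1}$ bounded on every $H^s$, such that $\Phi_*\cV=\cN+\cP$ with $\cN,\cP$
symmetric and with the following properties.

\noindent$(i)$ In the setting of Theorem \ref{thm1}, $\cN=c(\vphi)K^M$, where $c>0$
is slow and $c^{\pm1}$ is bounded in $C^\infty(\T^\nu)$. In the setting of Theorem
\ref{thm2}, $\cN=\cV^\omega$.

\noindent$(ii)$ $\cP$ is bounded in $OPS^1$, and $\cR_0:=\chi\cP\chi$ satisfies
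$\cR_0\in\cA^M$ and $(\cR_0)_\Gamma\in\cA^{M-\kappa}$.
\end{proposition}

\begin{proof}
For Theorem \ref{thm2} take $\Phi=1$ and $\cP=\cV-\cV^\omega$, so that
$\cP_\Gamma=0$.

Consider now Theorem \ref{thm1}. Being an average of translates of $V$, the function
$V_\Gamma$ is bounded in $C^\infty$ and satisfies $V_\Gamma\ge\min V$. In case $(i)$
of that theorem it is therefore bounded away from zero. In case $(ii)$, fix
$\ell\in\Z^\nu$. By \eqref{slow} and \eqref{fast}, for all large $\Lambda$ we have
$\ell\in\Gamma$ if and only if $\omega\cdot\ell=0$. Hence $V_\Gamma\to V^\omega$
uniformly as $\Lambda\to\infty$, and $V_\Gamma\ge\frac12\min V^\omega$ for
$\Lambda\ge\Lambda_0$.

Under {\bf (H2)}$_{\rm Z}$ take $\Phi=1$ and $c=V_\Gamma$. Then $\cP$ is bounded in
$OPS^M$ and $\cP_\Gamma$ is bounded in $OPS^{M-\kappa}$, so $(ii)$ follows from Lemma
\ref{calc}-$(i)$.

Under {\bf (H2)}$_{\T}$ define
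$$
c(\vphi):=\Big(\frac1{2\pi}\int_\T V_\Gamma(\vphi,x)^{-1/M}dx\Big)^{-M}\,,\qquad
\psi(\vphi,x):=\int_0^x\Big(\frac{c(\vphi)}{V_\Gamma(\vphi,x')}\Big)^{1/M}dx'\,.
$$
Then $\psi(\vphi,\cdot)$ is a diffeomorphism of $\T$, the functions $c$ and $\psi-x$
are slow, and $c^{\pm1},\psi^{\pm1}$ are bounded in $C^\infty$. Let $\Phi$ be as in
(P4). We have $\Phi_*\cV=cK^M+\cP'+\cP''$ with
$$
\cP':=\Phi^{-1}\cV\Phi-cK^M\,,\qquad
\cP'':=\ii\Phi^{-1}\pa_\omega\Phi=\ii\big(b\,\pa_y+\tfrac12b_y\big)\,,\qquad
b:=(\pa_\omega\psi)\circ\psi^{-1}\,.
$$
By (P4), $\cP'$ is bounded in $OPS^M$. Since $\Phi$ is invariant under
$\Gamma^\perp$,
$$
\cP'_\Gamma=\Phi^{-1}\big(V_\Gamma|D|^M+\cW_\Gamma\big)\Phi-cK^M\,.
$$
This is bounded in $OPS^{M-\kappa}$, by (P4) and the identity $V_\Gamma\psi_x^M=c$.
Next, $\psi-x$ is slow, so \eqref{slow} shows that $\lambda_+^{1-M+\kappa}b$ is
bounded in $C^\infty(\T^\nu\times\T)$. Thus $\lambda_+^{1-M+\kappa}\cP''$ is bounded
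in $OPS^1$, and $\chi\cP''\chi\in\cA^{M-\kappa}$ by Lemma \ref{calc}. So
$\cP:=\cP'+\cP''$ satisfies $(ii)$.
\end{proof}

\subsection{Reduction of the lower order terms}

We say that $\cZ$ is \emph{in normal form} if it is slow and symmetric and, in the
setting of Theorem \ref{thm1}, commutes with $K$.

\begin{lemma}\label{hom}
Let $R\in\cA^m$ be slow and symmetric. There are $Z\in\cA^m$ in normal form and a
slow symmetric $G\in\cA^{m+1-M}$ such that $\ii[\cN,G]+R-Z\in\cA^{m-1}$.
\end{lemma}

\begin{proof}
For Theorem \ref{thm2} take $G=0$ and $Z=R$. For Theorem \ref{thm1} let
$R(\theta):=e^{\ii\theta K}Re^{-\ii\theta K}$, which is $2\pi$-periodic in $\theta$,
and set
$$
Z:=\frac1{2\pi}\int_0^{2\pi}R(\theta)\,d\theta\,,\qquad
Y:=\frac1{2\pi}\int_0^{2\pi}\theta R(\theta)\,d\theta\,,\qquad
G:=-\frac1{Mc}K^{\frac{1-M}2}YK^{\frac{1-M}2}\,.
$$
By (P3), $Z,Y\in\cA^m$, and hence $G\in\cA^{m+1-M}$. All three operators are slow and
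symmetric, and $[K,Z]=0$. Since $\pa_\theta R(\theta)=\ii[K,R(\theta)]$, an
integration by parts gives $\ii[K,Y]=R-Z$. By \eqref{chain} and Lemma
\ref{calc}-$(i)$, we have modulo $\cA^{m-1}$
$$
\ii[\cN,G]\equiv cMK^{M-1}\,\ii[K,G]=-K^{\frac{M-1}2}(R-Z)K^{\frac{1-M}2}
\equiv-(R-Z)\,.\qedhere
$$
\end{proof}

\begin{proposition}\label{iter}
Let $N>0$. For every integer $n\ge0$ there are symmetric
$G_0,\dots,G_{n-1}\in\cA^{1-\kappa}$ such that
$T_n:=e^{\ii G_0}\cdots e^{\ii G_{n-1}}$ satisfies
$$
(T_n)_*(\cN+\cR_0)=\cN+\cZ_n+\cR_n+\cE_n\,.
$$
Here $\cZ_n\in\cA^{M-\kappa}$ is in normal form, $\cR_n\in\cA^{M-n\kappa}$ and
$\cE_n$ are symmetric, and $\|\cE_n\|_{\cB(L^2)}\le C_n\Lambda^{-N}$.
\end{proposition}

\begin{proof}
For $n=0$ take $T_0=1$ and $\cZ_0=\cE_0=0$. Assume the statement for some $n\ge0$,
and put $m:=M-n\kappa$ and $A:=\cN+\cZ_n+\cR_n$. We take $G_n=G^{\rm f}+G^{\rm s}$,
with the two summands defined as follows.

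\smallskip\noindent{\it Fast harmonics.}
Let $G^{\rm f}:=\pa_\omega^{-1}(\cR_n)_{\rm f}\in\cA^{m+1-M-\kappa}$. By Lemma
\ref{calc}, $[A,G^{\rm f}]\in\cA^{m-\kappa}$ and
\begin{equation}\label{stepf}
\ii[A,G^{\rm f}]-\pa_\omega G^{\rm f}+\cR_n-(\cR_n)_\Gamma\in\cA^{m-\kappa}\,.
\end{equation}

\noindent{\it Slow harmonics.}
If $n=0$, set $G^{\rm s}=Z=0$. If $n\ge1$, let $G^{\rm s}\in\cA^{m+1-M}$ and
$Z\in\cA^m$ be given by Lemma \ref{hom} for $R=(\cR_n)_\Gamma$. In both cases
\begin{equation}\label{steps}
\ii[A,G^{\rm s}]-\pa_\omega G^{\rm s}+(\cR_n)_\Gamma-Z\in\cA^{m-\kappa}\,.
\end{equation}
Indeed, for $n=0$ this is Proposition \ref{top}-$(ii)$. For $n\ge1$ we have
$\cZ_n+\cR_n\in\cA^{M-\kappa}$, so its commutator with $G^{\rm s}$ lies in
$\cA^{m-\kappa}$. Also $\pa_\omega G^{\rm s}\in\cA^{m-\kappa}$ by Lemma
\ref{calc}-$(iii)$, because $G^{\rm s}$ is slow. The remaining terms are handled by
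Lemma \ref{hom}.

\smallskip
In both cases $G_n\in\cA^{1-\kappa}$ and $Z\in\cA^{M-\kappa}\cap\cA^m$. Adding
\eqref{stepf} and \eqref{steps}, we see that $F:=\ii[A,G_n]-\pa_\omega G_n$ satisfies
$F+\cR_n-Z\in\cA^{m-\kappa}$. In particular $F\in\cA^m$, and Lemma \ref{lie} gives
$$
(e^{\ii G_n})_*(A+\cE_n)=\cN+(\cZ_n+Z)+(F+\cR_n-Z+R)
+\big(\cE+e^{-\ii G_n}\cE_ne^{\ii G_n}\big)\,.
$$
The three brackets define $\cZ_{n+1}$, $\cR_{n+1}$ and $\cE_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmNF}}

Take $n$ with $M-n\kappa\le-N$, and set $\cT:=\Phi T_n$ and $\cD:=\cN+\cZ_n$. By
Proposition \ref{top} and Lemma \ref{lie}, $\cT^{\pm1}$ and $T_n^{\pm1}$ are bounded
on every $H^s$, $s\in\R$. By Proposition \ref{iter},
\begin{equation}\label{final}
\cT_*\cV=\cD+(\cR_n+\cE_n)+T_n^{-1}\cQ T_n\,,\qquad\cQ:=\cP-\chi\cP\chi\,,
\end{equation}
and $\|\cR_n+\cE_n\|_{\cB(L^2)}\le C\Lambda^{-N}$.

\smallskip\noindent{\it The projector.}
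In the setting of Theorem \ref{thm1} let $P:=\Pi_{>\lambda}$. It commutes with
$\cD(\vphi)$ and satisfies \eqref{NF1}.

In the setting of Theorem \ref{thm2}, slowness means that $\cD(\omega t)=\cD(0)$ for
all $t$. The operator $\cD(0)$ is symmetric and elliptic, hence self-adjoint with
discrete spectrum and smooth eigenfunctions. Let $P$ be its spectral projector on
$\R\setminus[-\lambda^M,\lambda^M]$. For $k\ge1$, the difference
$\cD(0)^k-\cV^\omega(0)^k$ is bounded in $\Psi^{kM-\kappa}$. The elliptic estimate
for the fixed operator $\cV^\omega(0)^k$ and interpolation then give
$$
C_k^{-1}\|u\|_{kM}\le\|\cD(0)^ku\|_0+\|u\|_0\le C_k\|u\|_{kM}\,.
$$
The bounds on $P$ in \eqref{NF1} now follow from the spectral theorem.

\smallskip\noindent{\it The terms outside the window.}
In both settings $P\cD(\omega t)(1-P)=0$. It remains to treat the last term of
\eqref{final}. Write $\cQ=(\chi_<+\chi_>)\cP+\chi\cP(\chi_<+\chi_>)$. Then
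$T_n^{-1}\cQ T_n$ is a sum of four terms $A\chi_<B$ or $A\chi_>B$, where $A$ and $B$
are bounded from $H^{r+1}$ to $H^r$ for every real $r$. For $s\in M\N$, $s\ge2$,
\begin{align*}
\|PA\chi_<B\|_{\cB(L^2)}&\le C\lambda^{-s}\|\chi_<\|_{\cB(H^{-1},H^{s+1})}
\le C\lambda^{-s}\lambda_-^{s+2}\le C\Lambda^{4-\sigma s}\,,\\
\|A\chi_>B(1-P)\|_{\cB(L^2)}&\le C\lambda^{s}\|\chi_>\|_{\cB(H^{s-1},H^{1})}
\le C\lambda^{s}\lambda_+^{2-s}\le C\Lambda^{4-\sigma s}\,.
\end{align*}
Choosing $s\ge(N+4)/\sigma$ proves \eqref{NF2}.\qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

In the case of Theorem \ref{thm1}-$(i)$, all constants in this section are
independent of $\omega$. This includes those of Lemma \ref{flow}, which involve only
the seminorms of $\cV(\vphi)$.

\begin{lemma}\label{barrier}
For every $\delta\in(0,1)$ and $N>0$ there is $C$ such that
$$
\big\|\Pi_{>\Lambda^{1+\delta}}\,\cU(t,t_0)\,\Pi_{\le\Lambda}\big\|_{\cB(L^2)}
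\le C\Lambda^{-N}\langle t-t_0\rangle\,,\qquad\forall\,\Lambda\ge1,\ t,t_0\in\R\,.
$$
\end{lemma}

\begin{proof}
By unitarity we may assume $\Lambda\ge\Lambda_0$. Let $u_0=\Pi_{\le\Lambda}u_0$ with
$\|u_0\|_0=1$. Put $u(t):=\cU(t,t_0)u_0$ and $v(t):=\cT(\omega t)^{-1}u(t)$. The
functions $v$ and $Pv$ are smooth. Since $\cT_*\cV$ is symmetric, \eqref{NF2} gives
$$
\Big|\frac d{dt}\|Pv\|_0^2\Big|
=2\big|{\rm Re}\langle\ii P(\cT_*\cV)(1-P)v,Pv\rangle\big|
\le C\Lambda^{-N}\|Pv\|_0\,.
$$
Take $r\in M\N$ with $2\sigma r\ge N$. By \eqref{NF1},
$\|Pv(t_0)\|_0\le C(\Lambda/\lambda)^r\le C\Lambda^{-N}$. Hence
$\|Pv(t)\|_0\le C\Lambda^{-N}\langle t-t_0\rangle$. Using \eqref{NF1} again,
$$
\|\Pi_{>\Lambda^{1+\delta}}u(t)\|_0
\le\|Pv\|_0+\Lambda^{-(1+\delta)r}\|\cT(1-P)v\|_r
\le\|Pv\|_0+C(\lambda/\Lambda^{1+\delta})^r\,,
$$
and the last term is at most $C\Lambda^{-N}$.
\end{proof}

We now prove \eqref{growth}. By interpolation with $L^2$ we may assume $s\ge1$. Write
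$\cU=\cU(t,t_0)$ and $L:=\langle t-t_0\rangle^{1/(1-M)}$, and fix $\delta\in(0,1)$.
Let $\Lambda_j:=2^jL^\delta$, and let $J\ge0$ be the first index with
$\Lambda_J\ge L$. Then $\Lambda_J\le2L$ and $J\le1+\log_2L$. Decompose $f\in H^s$ as
$f=f_0+\dots+f_J+f_\infty$, where
$$
f_0:=\Pi_{\le\Lambda_0}f\,,\qquad
f_j:=\Pi_{>\Lambda_{j-1}}\Pi_{\le\Lambda_j}f\,,\qquad
f_\infty:=\Pi_{>\Lambda_J}f\,.
$$
(In this paragraph $\Lambda_0$ denotes $L^\delta$.) By \eqref{poly},
$$
\|\cU f_\infty\|_s\le C(\|f_\infty\|_s+L^s\|f_\infty\|_0)\le C\|f\|_s\,.
$$
For $0\le j\le J$ split $\cU f_j=g_j+g_j'$, with
$g_j:=\Pi_{\le\Lambda_j^{1+\delta}}\cU f_j$. We have
$\|f_j\|_0\le(2/\Lambda_j)^s\|f\|_s$ for $j\ge1$, and $\Lambda_0=L^\delta$. Therefore
$$
\|g_j\|_s\le\Lambda_j^{(1+\delta)s}\|f_j\|_0\le CL^{2\delta s}\|f\|_s\,.
$$
Lemma \ref{barrier} gives $\|g_j'\|_0\le CL^{1-\delta N}\|f\|_0$, and \eqref{poly}
gives $\|g_j'\|_{2s}\le CL^{2s}\|f\|_0$. If $\delta N\ge2s+1$, it follows that
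$\|g_j'\|_s\le\|g_j'\|_0^{1/2}\|g_j'\|_{2s}^{1/2}\le C\|f\|_0$. Summing over $j$,
$$
\|\cU f\|_s\le C(1+\log L)\,L^{2\delta s}\|f\|_s\,.
$$
Choosing $\delta$ with $2\delta s<(1-M)\eta$ yields \eqref{growth}.\qed

\section{Proof of Theorem \ref{thm3} and Proposition \ref{sharp}}\label{sec5}

In this section tori carry the normalized Haar measure, and
$e_\xi(x):=e^{\ii\xi\cdot x}$.

\subsection{Proof of Theorem \ref{thm3}}

Write $\xi=(\xi_1,\xi')$. Fix a real symbol $h\in S^M(\R^d)$ with
$h\ge c\langle\xi\rangle^M$ and
$$
h(\xi)=\xi_1^M\qquad\text{for }\xi_1\ge1,\ |\xi'|\le4\xi_1\,.
$$
We shall periodically tilt the flat piece of the level sets of $h$ by a small angle
$1/q$. In each period, a Fourier mode is moved sideways along an untilted level set
and brought back along a tilted one. This multiplies $\xi_1$ by about $1+1/q$.

\begin{lemma}\label{block}
Suppose that $\omega$ violates \eqref{dioph}. Let $\mathfrak p$ be a continuous
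seminorm on $OPS^M$, $\epsilon\in(0,\frac14)$ and $R\ge1$. There are a finite set
$\Sigma\subset\{\xi\in\Z^d:|\xi|\ge R\}$, modes $\xi^\pm\in\Sigma$, a time
$t_*\ge R$ and a symmetric $\cW\in OPS^M$ with $\mathfrak p(\cW)\le1$ such that the
following holds. The operator $\cW$ vanishes on the modes outside $\Sigma$, and the
propagator of $h(D)+\cW$ satisfies
$$
|\langle\cU(t_*,0)e_{\xi^-},e_{\xi^+}\rangle|\ge\tfrac12\,,\qquad
|\xi^+|\ge t_*^{(1-3\epsilon)/(1-M)}|\xi^-|\,.
$$
\end{lemma}

\begin{proof}
{\it Step 1: definition of $\cW$.}
The parameters, fixed in Step 2, are a vector $\ell\in\Z^\nu$ with
$\mu:=\omega\cdot\ell>0$, integers $q\ge8$ and $m_0\ge2q$, and a number $L>m_0$. Put
$$
\rho:=q^{-6}\,,\qquad a_j:=\lfloor m_j/q\rfloor\,,\qquad m_{j+1}:=m_j+a_j\,,
$$
and let $J$ be the first index with $m_J\ge L$. Then $m_j/(2q)\le a_j\le m_j/q$,
$a_j\le a_{j+1}\le2a_j$ and $m_J\le2L$. Omitting the coordinates $3,\dots,d$, which
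are zero, define
$$
k_0:=(0,1)\,,\quad p_0(\xi):=\xi_1\,,\qquad
k_1:=(1,-q)\,,\quad p_1(\xi):=\xi_1+\xi_2/q\,.
$$
Note that $p_\iota(k_\iota)=0$ for $\iota=0,1$. Fix
$\phi\in C_c^\infty((-\frac14,\frac14),\R)$ with $\phi(0)=1$, and set
$$
A_0(y):=\sum_{j<J}qa_j\,\phi\Big(\frac{y-m_j}{a_j}\Big)\,,\qquad
A_1(y):=\sum_{j<J}a_j\,\phi\Big(\frac{y-m_{j+1}}{a_j}\Big)\,.
$$
In each sum the supports are disjoint. Hence $A_0(m_j)=qa_j$, $A_1(m_{j+1})=a_j$ and
$|A_\iota^{(n)}(y)|\le C_nq^n\langle y\rangle^{1-n}$.

We need three more kinds of real smooth functions.
\begin{itemize}
\item A symbol $0\le\Theta\le1$, bounded in $S^0$ uniformly in the parameters, equal
to $1$ on $\Omega:=\{m_0/2\le\xi_1\le4L,\ |\xi'|\le3\xi_1\}$ and supported in
$\{m_0/4\le\xi_1\le8L,\ |\xi'|\le4\xi_1\}$.
\item Functions $S$ and $0\le\zeta\le1$ on $\T=[-\pi,\pi]$ whose $n$-th derivatives
are $O(\rho^{-n})$. We require $S(y)=y$ for $|y|\le\pi-\rho$, $\zeta=1$ for
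$|y|\le\pi-2\rho$, and $\zeta=0$ for $|y|\ge\pi-\rho$.
\item Fixed functions $\beta,b_0,b_1$ on $\T$, with $\beta=0$ on
$I_0:=[0,\frac\pi2]$ and $\beta=1$ on $I_1:=[\pi,\frac{3\pi}2]$, and with
$b_\iota\ge0$ supported in $I_\iota$ and $\int_{I_\iota}b_\iota(\theta)d\theta=1$.
\end{itemize}
Let $\Sigma:=\Z^d\cap{\rm supp}\,\Theta$ and
$$
\cW(\vphi):=\beta(\ell\cdot\vphi)\big(\Theta\,(p_1^M-p_0^M)\big)(D)
+\mu\sum_{\iota=0,1}b_\iota(\ell\cdot\vphi)\,\Theta(D)A_\iota(p_\iota(D))
S(k_\iota\cdot x)\Theta(D)\,.
$$
This operator is symmetric, because $p_\iota(D)$ commutes with $S(k_\iota\cdot x)$.

\smallskip\noindent{\it Step 2: choice of the parameters.}
The symbol $q\,\Theta(p_1^M-p_0^M)$ is bounded in $S^M$. The seminorms of
$\Theta\,(A_\iota\circ p_\iota)$ in $S^M$ that involve $n$ derivatives are
$O(L^{1-M}q^n)$. The $n$-th derivatives of $S(k_\iota\cdot x)$ are $O(q^{7n})$. By
(P1), there are $C,r\ge1$, depending on $\mathfrak p$ but not on the parameters, such
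that
$$
\mathfrak p(\cW)\le C|\ell|^r\big(q^{-1}+\mu L^{1-M}q^r\big)\,.
$$
Since \eqref{dioph} fails, there are vectors $\ell$ with $\mu=\omega\cdot\ell>0$
arbitrarily small and $|\ell|\le\mu^{-\epsilon/(20r^2)}$. Take
$$
q:=\lceil\mu^{-\epsilon/(10r)}\rceil\,,\qquad m_0:=\lceil\mu^{-\epsilon}\rceil\,,
\qquad L:=\mu^{-(1-\epsilon)/(1-M)}\,.
$$
Then $|\ell|^r\le q^{1/2}$, so
$\mathfrak p(\cW)\le C(q^{-1/2}+\mu^\epsilon q^{r+1})\le1$ for small $\mu$. For small
$\mu$ we also have $m_0\ge4R$, $J\le1+Cq\log L\le q^2$, and
\begin{equation}\label{tails}
\rho\,m_0/q\ge\mu^{-\epsilon/4}\,.
\end{equation}

\noindent{\it Step 3: the dynamics.}
Unless $\mu t\in I_0\cup I_1$ modulo $2\pi$, the Hamiltonian is a Fourier multiplier,
and it changes each $e_\xi$ only by a phase. Let $0\le j<J$, and consider the time
interval $[t',t'']$ on which $\mu t\in2\pi j+I_\iota$. Put $k:=k_\iota$ and
$$
\xi:=(m_j,0),\ \ a:=qa_j\quad\text{if }\iota=0\,,\qquad
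\xi:=(m_j,qa_j),\ \ a:=a_j\quad\text{if }\iota=1\,.
$$
In both cases $a=A_\iota(p_\iota(\xi))$ is an integer. The point $\xi+ak$ equals
$(m_j,qa_j)$ in the first case and $(m_{j+1},0)$ in the second. We claim that
\begin{equation}\label{move}
\|\cU(t'',t')e_\xi-e^{\ii\alpha}e_{\xi+ak}\|_0\le Cq^{-3}\qquad
\text{for some }\alpha\in\R\,.
\end{equation}
Let $E:=p_\iota(\xi)^M$ and $z(t):=\int_{t'}^t\mu b_\iota(\mu t_1)dt_1$, which
increases from $0$ to $1$. Define
$$
w(t):=e^{\ii E(t-t')}\zeta(k\cdot x)\,e^{\ii az(t)S(k\cdot x)}e_\xi\,,\qquad
\text{so that}\quad\pa_tw=\ii\big(E+\mu b_\iota a\,S(k\cdot x)\big)w\,.
$$
The Fourier coefficients of $w$ and of $S(k\cdot x)w$ are supported on $\xi+\Z k$,
where $p_\iota$ is constant. Since $S(y)=y$ on the support of $\zeta$, integration by
parts bounds their coefficients at $\xi+nk$ by $C_N(\rho|n-az|)^{-N}$, for every $N$.

If $|n-az|\le m_0/(4q)$, the point $\xi+nk$ is within distance $m_0/2$ of the segment
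$[\xi,\xi+ak]$. On that segment $m_0\le\xi_1\le2L$ and $|\xi'|\le\xi_1$, so
$\xi+nk\in\Omega$. By \eqref{tails}, the parts of $w$ and of $S(k\cdot x)w$ with
Fourier modes outside $\Omega$ are therefore $O(\mu^N)$ in $H^1$, for every $N$.

On $\Omega$ we have $\Theta=1$, and for $t\in[t',t'']$ the Fourier multiplier part of
the Hamiltonian equals $p_\iota^M$ there. It follows that
$$
\|\pa_tw-\ii(h(D)+\cW(\omega t))w\|_0\le C_N\mu^N\,,\qquad\forall N\,.
$$
As $t''-t'\le2/\mu$, Duhamel's formula gives
$\|\cU(t'',t')w(t')-w(t'')\|_0=O(\mu^N)$ for every $N$. Finally
$w(t')=\zeta(k\cdot x)e_\xi$. Since $a$ is an integer, $w(t'')$ equals
$\zeta(k\cdot x)e_{\xi+ak}$ up to a phase. Since
$\|1-\zeta(k\cdot x)\|_0\le C\rho^{1/2}=Cq^{-3}$, the claim \eqref{move} follows.

Set $\xi^-:=(m_0,0)$, $\xi^+:=(m_J,0)$ and $t_*:=2\pi J/\mu$. By unitarity the errors
of the $2J$ steps \eqref{move} add up. Hence $\cU(t_*,0)e_{\xi^-}$ is within
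$CJq^{-3}\le C/q\le\frac12$ of a unimodular multiple of $e_{\xi^+}$. For small $\mu$
we have $R\le t_*\le\mu^{-1-\epsilon}$ and $m_J/m_0\ge\mu^{-(1-2\epsilon)/(1-M)}$.
Since $(1-2\epsilon)/(1+\epsilon)\ge1-3\epsilon$, the lemma is proved.
\end{proof}

Let $(\mathfrak p_n)_{n\ge1}$ be an increasing sequence of seminorms defining the
topology of $OPS^M$, and let $n_0\ge5$. For $n\ge n_0$ apply Lemma \ref{block}
successively with $\mathfrak p=2^n\mathfrak p_n$, $\epsilon=1/n$, and $R\ge n$ so
large that the sets $\Sigma_n$ are disjoint. The series $\cW=\sum_{n\ge n_0}\cW_n$
converges in $OPS^M$, and its sum tends to $0$ as $n_0\to\infty$. The span of the
modes in $\Sigma_n$ is invariant under $h(D)+\cW$, which acts there as $h(D)+\cW_n$.
Thus, along a sequence $t_n\to\infty$,
$$
\|\cU(t_n,0)\|_{\cB(H^s)}\ge c_s\,t_n^{s(1-3/n)/(1-M)}\,.
$$
The opposite inequality for the upper limit follows from \eqref{poly} and
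interpolation.\qed

\subsection{Proof of Proposition \ref{sharp}}

$(i)$ We may assume $\omega_1\ne0$. Choose positive integers
$k_n\ge\max\{n^2,4k_{n-1}\}$ so large that $t_n:=\frac\pi2k_n^n$ satisfies
$F(t_n)\le k_n^{1/n}$. Choose $l_n\in\Z$ such that
$d_n:=l_n\omega_1-k_n^M+n^M$ satisfies $|d_n|\le|\omega_1|$. Fix
$\phi\in C_c^\infty((\frac12,2),\R)$ with $\phi(1)=1$, and let
$$
\cW(\vphi):=\sum_{n\ge1}d_n\phi(D/k_n)+\sum_{n\ge1}k_n^{-n}
\big(e^{\ii l_n\vphi_1}\langle\cdot,e_{-n}\rangle e_{k_n}
+e^{-\ii l_n\vphi_1}\langle\cdot,e_{k_n}\rangle e_{-n}\big)\,.
$$
The first sum is in $\Psi^0$. The second has a kernel that is smooth in all
variables, because $|l_n|\le Ck_n$. The span of $e_{-n}$ and $e_{k_n}$ is invariant,
and on it the equation has the solution
$$
e^{\ii n^Mt}\big(\cos(k_n^{-n}t)\,e_{-n}
+\ii e^{\ii l_n\omega_1t}\sin(k_n^{-n}t)\,e_{k_n}\big)\,.
$$
Hence $\|\cU(t_n,0)\|_{\cB(H^s)}/F(t_n)\ge c_sk_n^{s/2-1/n}\to\infty$.

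\smallskip
$(ii)$ Take $S$ with $S(y)=y$ for $|y|\le1$, and fix $0\ne g\in C_c^\infty(-1,1)$.
For large $t_0$ put $R:=t_0^{(1-M)/2}$ and, for $t\ge t_0$ and $x\in\R$,
$$
f(t,x):=\int_\R g\Big(\frac{\xi-t}R\Big)
\exp\Big(\ii\xi x+\ii\,\frac{\xi^{M+1}+t^{M+1}}{M+1}\Big)d\xi\,.
$$
An integration by parts shows that $\pa_tf=\ii(|D|^M+y)f$, where $y:=x+t^M$. In the
variable $(\xi-t)/R$, the phase has first derivative $Ry+O(1)$ and bounded higher
derivatives, uniformly in $t\ge t_0$. Hence $|f|\le C_rR(R|y|)^{-r}$ for $|y|\ge1$
and every $r$. The periodization $w(t,x):=\sum_{j\in\Z}f(t,x+2\pi j)$ therefore
satisfies
$$
\|\pa_tw-\ii(|D|^M+S(x+t^M))w\|_0\le C_rR^{-r}\,,\qquad\forall r\,,\ t\ge t_0\,.
$$
By the Poisson formula, $w(t)$ has Fourier support in $[t-R,t+R]$, and
$\|w(t)\|_0\simeq R^{1/2}$. Fix $N>1$ and let $t=t_0^N$. For large $t_0$, Duhamel's
formula gives $\|\cU(t,t_0)w(t_0)-w(t)\|_0\le1$. Consequently
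$\|\cU(t,t_0)\|_{\cB(H^s)}\ge c_s(t/t_0)^s=c_st^{s(1-1/N)}$. Choose $N$ with
$s(1-1/N)>\eta$ and let $t_0\to\infty$.\qed

\section{Appendix: existence of windows}

\begin{proposition}\label{exist}
Assume \eqref{kappa}. For every $\omega\in\R^\nu$ and every $\Lambda\ge1$ there is a
window in the sense of Definition \ref{window}.
\end{proposition}

\begin{proof}
For $j=0,\dots,\nu+1$ let $\theta_j:=\Lambda^{(1+4\sigma j)(M-1)}$ and
$$
E_j:={\rm span}_\R\{\ell\in\Z^\nu:\ |\ell|\le\Lambda^\kappa,\
|\omega\cdot\ell|\le\theta_j\}\,.
$$
These are $\nu+2$ nested subspaces of $\R^\nu$, so $E_j=E_{j+1}=:E$ for some
$j\le\nu$. Set $\Gamma:=E\cap\Z^\nu$ and $\lambda:=\Lambda^{1+4\sigma j+2\sigma}$.
Then $\lambda$ lies in the required interval. By \eqref{kappa} and
$\lambda_\pm\le\Lambda^2$,
\begin{align*}
\theta_j&=\lambda_-^{M-1}\Lambda^{\sigma(1-M)}\ge\lambda_-^{M-1+\kappa}\,,\\
\theta_{j+1}&=\lambda_+^{M-1}\Lambda^{-\sigma(1-M)}
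\le\lambda_+^{M-1-\kappa}\Lambda^{-(\nu-1)\kappa}\,.
\end{align*}
If $|\ell|\le\Lambda^\kappa$ and $\ell\notin E_j$, then $|\omega\cdot\ell|>\theta_j$.
This proves \eqref{fast}.

If $E=\{0\}$, then \eqref{slow} is trivial. Otherwise $E=E_{j+1}$ has a basis
$\ell_1,\dots,\ell_r\in\Z^\nu$ with $|\ell_i|\le\Lambda^\kappa$ and
$|\omega\cdot\ell_i|\le\theta_{j+1}$. Its Gram determinant is a positive integer, so
the parallelepiped it spans has volume at least $1$. By Cramer's rule and Hadamard's
inequality, every $\ell=\sum_ic_i\ell_i\in E$ satisfies
$|c_i|\le|\ell|\Lambda^{(r-1)\kappa}$. Hence
$$
|\omega\cdot\ell|\le\nu\Lambda^{(\nu-1)\kappa}\theta_{j+1}|\ell|
\le\nu\lambda_+^{M-1-\kappa}|\ell|\,,
$$
which is \eqref{slow}.
\end{proof}

\end{document}
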